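# A one-box proof of pole-freeness in the analytic Bethe ansatz for sl(r+1|s+1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsuboi's theorem says that the transfer matrix eigenvalue formulae $\mathcal T^a(u)$ for $sl(r+1|s+1)$ have no poles when the Bethe equations hold. We prove it by adding one box at a time. A single two-term identity gives every cancellation, at even and odd nodes alike. The proof includes the vacuum factors, works for every grading, and allows poles of different colours to coincide.

## 1. The theorem

Put $n=r+s+2$ and fix signs $p_1,\dots,p_n\in\{\pm1\}$. The main text of [T1] uses the distinguished grading, in which $p_j=1$ exactly for $j\le r+1$. With $[u]=\sinh(\eta u)/\sinh\eta$, let

$$P(u)=\prod_{k=1}^{N}[u-w_k],\qquad Q_b(u)=\prod_{k=1}^{N_b}[u-u^{(b)}_k]\quad(1\le b<n).$$

Let $B_{bc}=(\alpha_b|\alpha_c)$ be the symmetric tridiagonal matrix with $B_{bb}=p_b+p_{b+1}$ and $B_{b,b+1}=-p_{b+1}$. The *Bethe equations* require that every zero $x$ of $Q_b$ (a root of *colour* $b$) satisfy

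$$-\left(\frac{P(x+p_1)}{P(x-p_1)}\right)^{\delta_{b,1}}=p_bp_{b+1}\prod_{c:\,B_{bc}\neq0}\frac{Q_c(x+B_{bc})}{Q_c(x-B_{bc})}.\tag{1}$$

As usual, for (1) to hold its denominators must be nonzero. If $x$ is a zero of $Q_b$ of multiplicity $m$, it must solve (1) with multiplicity at least $m$; compare [HLM, §3.2]. For distinct roots this adds nothing. For repeated roots the theorem is false without it (Example 2).

Set $Q_0=P$, $Q_n=1$, and

$$q_j(u)=Q_j(u+p_1+\dots+p_j),\qquad z_j(u)=P(u)\,\frac{q_{j-1}(u+2p_j)\,q_j(u-2p_j)}{q_{j-1}(u)\,q_j(u)}.$$

For the distinguished grading, $z_j(u)$ is the function $z(j;u)$ of [T1], including its vacuum part.

Let $X$ be the shift operator, $Xh(u)=h(u+2)X$. Define $\mathcal T^a=0$ for $a<0$, and define $\mathcal T^a$ for $a\ge0$ by

$$(1+z_nX)^{p_n}\cdots(1+z_1X)^{p_1}=\sum_{a\ge0}\mathcal F^a(u+a-1)\,\mathcal T^a(u+a-1)\,X^a,\tag{2}$$

where

$$\mathcal F^a(u+a-1)=\frac{\prod_{k=0}^{a-1}P(u+2k)}{P(u+2a-2)}.$$

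**Theorem** ([T1, Theorem 2.1]; [T2] for general gradings). *If the Bethe equations hold, then $\mathcal T^a$ is entire for every integer $a$.*

The proof is in Section 3. Section 4 deduces pole-freeness for all skew Young superdiagrams.

## 2. Earlier proofs and what is new

**Tableau analysis.** The proofs in [T1, T2] follow Kuniba and Suzuki [KS]. They fix a colour $b$ and sort the columns by the number $k$ of entries equal to $b$ or $b+1$. After the cases $k=0,1$, they treat $k\ge2$ separately for each type of node, by computing telescoping products and matching residues. The proof in [T1] is written for trivial vacuum parts.

**Two adjacent factors.** The shortest earlier method I know groups the two factors of a product such as (2) that contain $Q_b$. It is the method behind the screening calculation of Kuniba, Okado, Suzuki and Yamada [KOSY] for ordinary Lie algebras. Applied to (2), it calls for a computation with noncommutative series for each parity pattern of the pair. It also needs the other factors to be regular on $v+2\mathbb Z$, where $v$ is the pole under study.

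Both methods treat one colour at a time, so both need a further argument when poles of different colours coincide. This happens even for distinct roots (Example 1). Tsuboi later remarked [T3] that genericity assumptions are often implicit in this subject, and that the remaining cases need separate consideration.

**Bethe vectors.** In the rational case, Lu [Lu] computed the eigenvalues of the higher transfer matrices on Bethe vectors. This much deeper result explains pole-freeness whenever the Bethe vector is nonzero.

**What is new.** The proof below reduces every height to the cancellation already present at height one. Removing the bottom box writes a column sum as $\sum_j y_jf_j$. Here $y_j$ is the weight of the letter $j$, and $f_j$ is the sum over the columns that may stand on $j$. Every letter that may stand on $b+1$ but not on $b$ contributes a factor $q_b$. Hence $f_b$ and $f_{b+1}$ agree at the zeros of $q_b$, and the poles of $y_bf_b+y_{b+1}f_{b+1}$ cancel just as those of $y_b+y_{b+1}$ do.

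Thus one scalar identity, (6), replaces both the classification of tableaux and the separate operator computations. Since the induction treats all colours together, coinciding poles need no extra argument. The vacuum is simply the colour $b=0$.

Two ingredients have precedents. The functions $q_iS_i$ below are, up to conventions, the intermediate $T$-functions of the Bäcklund flow in [KLWZ, KSZ], where their regularity is used to derive the Bethe equations. In the purely even case, the agreement of two neighbouring levels at a shifted Bethe root is used for the same purpose in the proof of [KV, Theorem 4.2]. Here that agreement becomes an induction hypothesis on the height, which proves regularity. No result from these papers is used.

## 3. Proof of the theorem

### Notation

Write $h^\pm(u)=h(u\pm2)$. Write $h\equiv0\pmod g$ if $h/g$ is holomorphic at every zero of $g$. For $1\le j\le n$ put

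$$(j',j'')=\begin{cases}(j-1,\ j)&\text{if }p_j=1,\\ (j,\ j-1)&\text{if }p_j=-1,\end{cases}\qquad\quad y_j=\frac{p_jz_j}{P}=p_j\,\frac{q_{j'}^+\,q_{j''}^-}{q_{j-1}\,q_j}.\tag{3}$$

Expanding (2) gives, for $a\ge0$,

$$\mathcal T^a(u+a-1)=P(u+2a-2)\sum y_{j_1}(u)\,y_{j_2}(u+2)\cdots y_{j_a}(u+2a-2).\tag{4}$$

The sum is over sequences in $\{1,\dots,n\}$ with $j_{k+1}\le j_k'$. These are the admissible columns, read from the bottom.

### The hypothesis in this notation

No numerator in (1) vanishes. Indeed, if $Q_c(x+B_{bc})=0$, then the equation for the root $x+B_{bc}$ would have the denominator $Q_b(x)=0$. So the right side of (1) is nonzero, and hence so is the left.

It follows that zeros of $Q_{j-1}$ and $Q_j$ never differ by $\pm1$. Likewise, if $p_b=p_{b+1}$, two zeros of $Q_b$ never differ by $2$. In terms of the $q_j$:

**(N)** *The function $q_{j'}$ has no common zero with $q_{j''}$ or with $q_{j''}^-$. If $1\le b<n$ and $p_b=p_{b+1}$, then $q_b$ has no common zero with $q_b^-$.*

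Next,

$$\frac{y_{b+1}}{y_b}=p_bp_{b+1}\,\frac{q_{b-1}(u)}{q_{b-1}(u+2p_b)}\cdot\frac{q_b(u+2p_{b+1})}{q_b(u-2p_b)}\cdot\frac{q_{b+1}(u-2p_{b+1})}{q_{b+1}(u)}.$$

With $x=u+p_1+\dots+p_b$, this is minus the right side of (1) divided by the left side. So the Bethe equations say:

**(B)** *$1+y_{b+1}/y_b\equiv0\pmod{q_b}$ for $1\le b<n$.*

### Adding a box

For a tuple $f=(f_1,\dots,f_n)$ of meromorphic functions, put

$$d_j=y_jf_j,\qquad S_i=d_1+\dots+d_i,\qquad \tilde f_j=S_{j'}^+,$$

with $f_0=\tilde f_0=d_0=S_0=0$. Call $f$ *good* if

* **(i)** $q_{j'}^+f_j$ is entire for $1\le j\le n$;
* **(ii)** $f_{b+1}-f_b\equiv0\pmod{q_b}$ for $0\le b<n$.

**Lemma.** *If $f$ is good, then every $q_iS_i$ is entire and $\tilde f$ is good.*

*Proof.* Let $\mathcal O_v$ be the ring of functions holomorphic near $v$. By (3) and (i), both $y_j$ and $d_j$ have the form

$$\frac{q_{j''}^-}{q_{j-1}\,q_j}\times(\text{entire function}).\tag{5}$$

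*Step 1: the cancellation.* Let $v$ be a zero of $q_b$. We have the identity

$$d_b+d_{b+1}=q_bd_b\cdot\frac{1+y_{b+1}/y_b}{q_b}\;+\;q_by_{b+1}\cdot\frac{f_{b+1}-f_b}{q_b}.\tag{6}$$

The two fractions lie in $\mathcal O_v$ by (B) and (ii). By (N), the neighbours $q_{b\pm1}$ do not vanish at $v$. So (5) gives

$$d_b+d_{b+1}\in q_{b''}^-\,\mathcal O_v+q_{(b+1)''}^-\,\mathcal O_v.\tag{7}$$

For $b=0$, the first summand on the right of (6) and (7) is omitted.

*Step 2: $q_iS_i$ is entire.* Fix any point $v$. The pairs $\{b,b+1\}$ with $q_b(v)=0$ are disjoint, by (N). A term $d_j$ whose index lies in no such pair is holomorphic at $v$ by (5). The sum over a pair is holomorphic at $v$ by (7).

The only pair that $S_i$ can split is $\{i,i+1\}$. In that case $q_id_i$ is holomorphic at $v$ by (5). Hence $q_iS_i$ is entire. This also gives (i) for $\tilde f$.

*Step 3: $\tilde f$ satisfies (ii).* By the definition of $j'$ and $j''$,

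$$\tilde f_{b+1}-\tilde f_b=D^+,\qquad\text{where }D=\sum_{j:\ j''=b}d_j.$$

Here $d_b$ occurs if $p_b=1$, and $d_{b+1}$ occurs if $p_{b+1}=-1$. We must show that $D\in q_b^-\mathcal O_v$ at each zero $v$ of $q_b^-$.

If $q_b(v)\ne0$, this holds term by term by (5), since $q_{j'}(v)\neq0$ by (N). If $q_b(v)=0$, then (N) forces $b=0$ or $p_b\ne p_{b+1}$. The sum $D$ is then either empty or the whole pair $d_b+d_{b+1}$, and (7) applies. ∎

### Conclusion

The tuple $(P,\dots,P)$ is good, because $q_0=P$. For $a\ge1$, apply $f\mapsto\tilde f$ to it $a-1$ times. By induction on $a$, the sum $S_i$ of the resulting tuple is the right side of (4) restricted to $j_1\le i$. Since $q_n=1$, the Lemma shows that $S_n=\mathcal T^a(u+a-1)$ is entire. Finally, $\mathcal T^0(u)=P(u-1)$, and $\mathcal T^a=0$ for $a<0$. ∎

**Remark.** The Lemma uses only (N), (B) and the fact that the $q_j$ are entire. It therefore applies to rational and elliptic $Q$-functions too. Twists are covered by replacing the prefactor $p_j$ of $y_j$ in (3) by any nonzero constant.

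## 4. All skew shapes

In [T1], pole-freeness for skew shapes is deduced from a determinant formula whose proof is only indicated. For completeness we prove that formula by the standard lattice path method. No novelty is claimed for this step.

Let $\lambda\subset\mu$ be partitions with column lengths $\ell_c\le m_c$ for $1\le c\le\mu_1$. Put $\omega=u-\mu_1+m_1$. A filling $t$ of the skew diagram by $1,\dots,n$ is *admissible* if:

* it increases weakly along rows and down columns;
* no letter with $p_j=1$ repeats in a column;
* no letter with $p_j=-1$ repeats in a row.

Equivalently, adjacent boxes satisfy

$$t(i,c)\le t(i+1,c)',\qquad t(i,c)'<t(i,c+1).\tag{8}$$

The definition in [T1] is

$$\mathcal T_{\lambda\subset\mu}(u)=\frac{\sum_t\prod_{(i,c)}p_{t(i,c)}\,z_{t(i,c)}(\omega+2c-2i)}{\prod_c\mathcal F^{m_c-\ell_c}(\omega-m_c-\ell_c+2c-1)},$$

where $t$ runs over admissible fillings. Cancelling the factors $P$ column by column gives

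$$\mathcal T_{\lambda\subset\mu}(u)=\prod_cP(\omega+2c-2\ell_c-2)\ \sum_t\prod_{(i,c)}y_{t(i,c)}(\omega+2c-2i).\tag{9}$$

**Corollary.** *We have*

$$\mathcal T_{\lambda\subset\mu}(u)=\det_{1\le c,e\le\mu_1}\mathcal T^{\,m_c-\ell_e-c+e}(\omega-m_c-\ell_e+c+e-1).\tag{10}$$

*Hence $\mathcal T_{\lambda\subset\mu}$ is entire when the Bethe equations hold.*

*Proof.* We use the Lindström–Gessel–Viennot lemma [Li, GV]. It concerns a finite acyclic edge-weighted directed graph with sources $U_c$ and sinks $V_c$. Suppose every family of vertex-disjoint paths joining the sources to the sinks joins $U_c$ to $V_c$ for all $c$. Then the total weight of these families is $\det W_{ce}$, where $W_{ce}$ is the total weight of the paths from $U_c$ to $V_e$.

Take the vertices $(k,j)$ with $0\le j\le n$ and $k$ in a sufficiently large interval of integers. For $j\ge1$, draw

* an edge $(k,j)\to(k,j-1)$ of weight $1$;
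* an edge $(k,j)\to(k+1,j')$ of weight $y_j(\omega+2k)$, labelled $j$.

Put $U_c=(c-m_c,\,n)$ and $V_c=(c-\ell_c,\,0)$. The graph is planar, and the sources and sinks lie in order on its top and bottom sides. So the lemma applies.

The label sequences of paths are exactly the sequences in (4). Thus the $(c,e)$ entry in (10) equals $W_{ce}\,P(\omega+2e-2\ell_e-2)$.

A path from $U_c$ to $V_c$ is a filling of column $c$ obeying the first condition in (8): the label of the step leaving the vertical line $k$ goes in row $c-k$. Paths $c$ and $c+1$ both meet the line $k=c+1-i$ exactly when both columns have a box in row $i$. On that line, the highest vertex of path $c$ has height $t(i,c)'$, and the lowest vertex of path $c+1$ has height $t(i,c+1)$.

By planarity, a family is disjoint exactly when each path stays strictly below the next on all their common lines. This is the second condition in (8). Hence $\det W_{ce}$ is the sum over $t$ in (9), which proves (10). Every entry of (10) is entire by the Theorem. ∎

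## 5. Two examples

Take $sl(1|2)$ with $(p_1,p_2,p_3)=(1,-1,-1)$ and generic $\eta$. The Bethe equations at the zeros of $Q_1$ and of $Q_2$ are, respectively,

$$\frac{P(x+1)}{P(x-1)}=\frac{Q_2(x+1)}{Q_2(x-1)},\qquad \frac{Q_1(x+1)\,Q_2(x-2)}{Q_1(x-1)\,Q_2(x+2)}=-1.$$

**Example 1: poles of different colours can coincide.** Choose $w$ with $[w]^2=-[2][4]$, and let

$$P=[u-w][u+w]=[u]^2+[2][4],\qquad Q_1=[u-3][u+3],\qquad Q_2=[u].$$

The equations hold because $P$ and $Q_1$ are even and $P(4)/P(2)=[4]/[2]$. All roots are simple and no denominator vanishes. Yet the term $(j_1,j_2)=(3,1)$ of $\mathcal T^2(u+1)$ is

$$-\frac{[u-2]\,P(u+4)\,Q_1(u+1)}{[u]^2\,[u+6]},$$

which has a double pole at $u=0$. Matching simple poles one colour at a time does not cover this solution. The proof in Section 3 does.

**Example 2: multiplicities must be counted.** Let $P=Q_1=[u]^2$ and $Q_2=1$. The double root $x=0$ solves its equation, but only to first order. Here

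$$\mathcal T^1(u)=\frac{[2]\,[2u+2]\,[u-1]^2}{[u+1]^2}-[u]^2$$

has a pole at $u=-1$. So the convention on repeated roots in Section 1 cannot be dropped.
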